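# A short proof that the SUSY chiral operads encode SUSY vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishinaka and Yanagida showed that the odd Maurer–Cartan elements of their SUSY chiral operads correspond bijectively to non-unital $N_W=N$ and $N_K=N$ SUSY vertex algebra structures. We give a short, self-contained proof that treats both types at once. One coefficient of $X\square X$ is the ordinary Borcherds expression. The Jacobi identity, the Wick formula and quasi-associativity make it vanish, successively, on functions with poles along zero, one and two diagonals. By partial fractions, nothing else has to be checked.

## 1. Introduction

**Known results.** Bakalov, De Sole, Heluani and Kac [BDHK, Theorem 6.12] identified non-unital vertex algebra structures with Maurer–Cartan elements of an algebraic form of the chiral operad of [BD]. They define a vertex algebra by the integral of the $\lambda$-bracket. The equivalence of that definition with the axioms used below is a separate result, due to De Sole and Kac [DK, §1] and building on [BK].

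Nishinaka and Yanagida [NY, Theorems 2.3.15 and 3.3.7] extended the correspondence to the SUSY vertex algebras of Heluani and Kac [HK]. Theirs is the only proof I know. For type $W$ it has two long parts.

- It derives a right Wick formula and a left-symmetry identity, and then combines three axioms into an integral Jacobi identity [NY, 2.3.4–2.3.9].
- It evaluates $X\square X$ on $z_{13}^{-1}z_{23}^{-1}$ and on $z_{12}^{-1}z_{13}^{-1}z_{23}^{-1}$. It then shows, in three cases, that an infinite family of residues vanishes [NY, 2.3.16–2.3.19].

Type $K$ is left to the reader as a modification of this argument.

**What is new.** The theorem is theirs, and the contribution here is the proof in §§3–5.

- It uses no right Wick formula, left-symmetry identity or integral Jacobi identity.
- It needs no calculation with the triple pole. The three cubic axioms are read off from $X\square X$ exactly as they are stated, and a count of poles shows that they suffice.
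- It covers both types and all $N\ge0$. The ordinary theorem is reproved as the case $N=0$.

No result of the cited papers is assumed. Even the consistency of the definitions, which the theorem presupposes, is checked in the appendix. The appendix also lists a few misprints in the definitions of [NY] that must be corrected.

**Credit.** The filtration by the number of poles and the partial fraction step appear in [BDHK, §8] and [BDHK2, §2.1]. The count of poles is modelled on the treatment of Poisson vertex algebras by graphs in [BDHK, §10] and [NY2]. The $\mathfrak S_3$-symmetry of the Borcherds identity is due to [FHL]; see [R] for its role in the vacuum-free axiomatics. Its relation to the chiral Jacobi identity is in [HL], and its special cases used below are classical [Kac]. Viewing a SUSY vertex algebra as a vertex algebra with odd derivations goes back to [Kac, HK].

## 2. Definitions and statement

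The field $\mathbb K$ has characteristic $0$. Fix $N\ge 0$, and put $\epsilon=0$ for type $W$ and $\epsilon=1$ for type $K$. We use the Koszul sign rule throughout. In an exponent of $-1$, a homogeneous element stands for its parity.

### SUSY vertex algebras

Let $\mathcal H$ be generated by a central even element $T$ and odd elements $S^1,\dots,S^N$, with $[S^i,S^j]=2\epsilon\delta_{ij}T$. Let $\mathbb K[\Lambda]$ be a copy of $\mathcal H$ with generators $\lambda,\theta^i$ corresponding to $-T,-S^i$. Its $n$-th tensor power is $\mathbb K[\Lambda_1,\dots,\Lambda_n]$. Coefficients and partial derivatives refer to the basis of ordered monomials $\lambda^m\theta^I$, where $I\subset[N]=\{1,\dots,N\}$.

Let $V$ be an $\mathcal H$-supermodule. The operators $\nabla=(T,S^i)$ act on $V[\Lambda]=\mathbb K[\Lambda]\otimes V$ by
$$T(\varphi v)=\varphi\,Tv,\qquad S^i(\varphi v)=(-1)^{\varphi}\varphi\,S^iv+2\epsilon\lambda(\partial_{\theta^i}\varphi)v .$$
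Let $\tau:V[\Lambda]\to V[\lambda]$ take the coefficient of $\theta^{[N]}$. Then $\tau S^i=(-1)^NS^i\tau$. The integral $\int d\Lambda$ of [HK, NY] is $\int d\lambda\,\tau$.

An *admissible pair* consists of an even product $ab$ on $V$, for which $T$ and the $S^i$ are derivations, and a bracket $V\otimes V\to V[\Lambda]$ of parity $N$ satisfying
$$\begin{aligned}
[Ta_\Lambda b]&=-\lambda[a_\Lambda b], & [a_\Lambda Tb]&=(\lambda+T)[a_\Lambda b],\\
[S^ia_\Lambda b]&=-(-1)^N\theta^i[a_\Lambda b], & [a_\Lambda S^ib]&=(-1)^{a+N}(\theta^i+S^i)[a_\Lambda b].
\end{aligned}\tag{1}$$
Write $[a_\lambda b]=\tau[a_\Lambda b]$; this is an even operation. A *non-unital SUSY vertex algebra structure* is an admissible pair satisfying
$$[b_\Lambda a]=-(-1)^{ab+N}[a_{-\Lambda-\nabla}b],\tag{Sk}$$
$$ab-(-1)^{ab}ba=\int_{-T}^0[a_\lambda b]\,d\lambda,\tag{Qc}$$
$$[a_{\Lambda_1}[b_{\Lambda_2}c]]=(-1)^{(a+N)N}[[a_{\Lambda_1}b]_{\Lambda_1+\Lambda_2}c]+(-1)^{(a+N)(b+N)}[b_{\Lambda_2}[a_{\Lambda_1}c]],\tag{Jac}$$
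$$[a_\Lambda bc]=[a_\Lambda b]c+(-1)^{(a+N)b}\,b[a_\Lambda c]+\int_0^\lambda[[a_\Lambda b]_\gamma c]\,d\gamma,\tag{Wick}$$
$$(ab)c-a(bc)=\Big(\int_0^Td\lambda\,a\Big)[b_\lambda c]+(-1)^{ab}\Big(\int_0^Td\lambda\,b\Big)[a_\lambda c].\tag{Qa}$$
Here $(\int_0^Td\lambda\,a)\lambda^mv=(T^{m+1}a)v/(m+1)$. For a polynomial $\varphi$ in another supervariable, the sign rule reads
$$[\varphi u_\Lambda c]=(-1)^{N\varphi}\varphi[u_\Lambda c],\qquad [a_\Lambda\varphi u]=(-1)^{(a+N)\varphi}\varphi[a_\Lambda u].$$

### The operad

Put $U=\Pi^{N+1}V$. An element $a\in V$ has parity $\tilde a=a+N+1$ in $U$. For supercommuting variables $Z_k=(z_k,\zeta_k^i)$, $1\le k\le n$, put
$$z_{kl}=z_k-z_l+\epsilon\sum_i\zeta_k^i\zeta_l^i,\qquad \zeta_{kl}^i=\zeta_k^i-\zeta_l^i,\qquad D_k^i=\partial_{\zeta_k^i}-\epsilon\zeta_k^i\partial_{z_k}.\tag{2}$$
Then $z_{lk}=-z_{kl}$ and $D_k^iz_{kl}=D_l^iz_{kl}=-\epsilon\zeta_{kl}^i$. We abbreviate
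$$x=z_{21},\qquad y=z_{32},\qquad w=z_{31}.$$

Let $R_n$ be the algebra generated by the $Z_{kl}=(z_{kl},\zeta^i_{kl})$, and let $\mathcal O_n=R_n[z_{kl}^{-1}:k\ne l]$. The generators $T_k,S_k^i$ of $\mathcal H^{\otimes n}$ act on both algebras as $-\partial_{z_k},-D_k^i$. Let $\mathcal D_n$ be generated by $R_n$ and $\mathcal H^{\otimes n}$, subject to $[T_k,f]=-\partial_{z_k}f$ and $[S_k^i,f]=-D_k^if$. It has two left modules.

- The first is $E_n=U^{\otimes n}\otimes\mathcal O_n$. Here $R_n$ acts by multiplication, and $T_k,S_k^i$ act by the Leibniz rule.
- The second is $M_n=\mathbb K[\Lambda_1,\dots,\Lambda_n]\otimes_{\mathcal H}U$, with $\mathcal H$ embedded diagonally. Here $T_k,S_k^i$ act as $-\lambda_k,-\theta_k^i$, and $R_n$ acts through $z_k\mapsto-\partial_{\lambda_k}$, $\zeta_k^i\mapsto\partial_{\theta_k^i}$.

Eliminating $\Lambda_n$ identifies $M_n$ with $U[\Lambda_1,\dots,\Lambda_{n-1}]$. There $z_{nk}$ acts as $\partial_{\lambda_k}$ and $\zeta^i_{kn}$ acts as $\partial_{\theta_k^i}$. On $M_2=U[\Lambda]$, the elements $T_1+T_2$ and $S_1^i+S_2^i$ act as the operators $T$ and $S^i$ above, and we denote them by these letters.

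The SUSY chiral operad has components $P(n)=\operatorname{Hom}_{\mathcal D_n}(E_n,M_n)$, on which $\mathfrak S_n$ acts by relabelling.

Let $X\in P(2)$ be odd. For $l\in\mathbb Z$, write $X(a\otimes b\otimes x^l)=\sum\lambda^m\theta^Iu_{m,I}$. For $h\in\mathcal O':=R_3[y^{-1},w^{-1}]$, the composition is
$$(X\circ_1X)(a\otimes b\otimes c\otimes x^lh)=\sum_{m,I}X_{\Lambda_1+\Lambda_2}\Big((\lambda_1-\partial_{z_1})^m(\theta_1-D_1)^I(u_{m,I}\otimes c\otimes h)\big|_{Z_1=Z_2}\Big).\tag{3}$$
The derivatives act on $h$, and monomials in $\Lambda_1$ are pulled out to the left. The subscript means that $\Lambda_1+\Lambda_2$ is substituted for $\Lambda$.

The composition $X\circ_2X$ is defined in the same way, with the inner $X$ applied to inputs $2,3$ and the derivatives taken in $Z_2$. If $X^{(12)}=X$, then
$$X\square X=X\circ_1X+X\circ_2X+(X\circ_2X)^{(12)}.\tag{4}$$
Each summand lies in $P(3)$, and the sum is $\mathfrak S_3$-invariant (Appendix A.2). We call $X$ a *Maurer–Cartan element* if $X^{(12)}=X$ and $X\square X=0$.

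Finally, let $\rho:M_n\to U$ take the coefficient of $\theta_1^{[N]}\cdots\theta_{n-1}^{[N]}$ at $\lambda_1=\dots=\lambda_{n-1}=0$. For $n=2$ this is the map $\operatorname{Res}_\Lambda\lambda^{-1}$ of [NY].

**Theorem (Nishinaka–Yanagida).** *For either type and every $\mathcal H$-supermodule $V$, the formulas*
$$[a_\Lambda b]=(-1)^{a(N+1)}X(a\otimes b\otimes1),\qquad ab=-(-1)^{a(N+1)}\rho X(a\otimes b\otimes z_{12}^{-1})\tag{5}$$
*define a bijection from the odd Maurer–Cartan elements $X\in P(2)$ onto the non-unital SUSY vertex algebra structures on $(V,\nabla)$.*

## 3. One coefficient is enough

The definition of $\rho$ gives
$$\rho\,\zeta^i_{kl}=0,\qquad \rho\,T_k=0\quad(k<n).\tag{6}$$

**Lemma 1.**

(a) *A subspace of $V[\Lambda]$ that is stable under the $\theta^i$ and killed by $\tau$ is zero.*

(b) *If $u=\sum\lambda^m\theta^Iu_{m,I}\in M_2$, then $\rho(S_1^Ix^mu)=\pm m!\,u_{m,I^c}$, with a sign depending only on $I$.*

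(c) *A $\mathcal D_n$-submodule of $M_n$ killed by $\rho$ is zero.*

*Proof.* The product $\theta^I\theta^{I'}$ is a $\mathbb K[\lambda]$-multiple of $\theta^{I\triangle I'}$, and equals $\pm\theta^{[N]}$ when $I'=I^c$. So $\tau(\theta^Iu)$ is, up to sign, the coefficient of $\theta^{I^c}$ in $u$. This gives (a). It also gives (b), because $x$ acts as $\partial_\lambda$. Doing the same in each of $\Lambda_1,\dots,\Lambda_{n-1}$ gives (c). ∎

## 4. Binary operations

**Lemma 2.** *Formulas (5) give a bijection from the odd elements of $P(2)$ onto the admissible pairs. Moreover, $X^{(12)}=X$ if and only if* (Sk) *and* (Qc) *hold.*

*Proof.* Write $\zeta^i=\zeta_{12}^i$, so that $\mathcal O_2=\mathbb K[x^{\pm1},\zeta^1,\dots,\zeta^N]$. A family of even products $a_{(m)}b$ on $V$, $m\in\mathbb Z$, is the same as a map $r:E_2\to U$ of parity $N+1$ with $r\zeta^i=0$, by the rule
$$r(a\otimes b\otimes x^m)=(-1)^{a(N+1)}a_{(m)}b.$$
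Call the family *covariant* if $(Ta)_{(m)}b=-m\,a_{(m-1)}b$ and $T,S^i$ are derivations of every product in it.

The elements $T_1,T,S^i$ of $\mathcal D_2$ supercommute with the $\zeta^j$. Modulo the $\zeta^j$, they send the function $x^m$ to $mx^{m-1},0,0$ respectively. Hence covariant families correspond to the maps $r$ satisfying
$$r\zeta^i=0,\qquad rT_1=0,\qquad rT=Tr,\qquad rS^i=(-1)^{N+1}S^ir.\tag{7}$$
The map $\rho:M_2\to U$ satisfies the same relations with $N$ in place of $N+1$.

*From $X$ to a pair.* Let $X\in P(2)$ be odd. Then $r=\rho X$ satisfies (7), so it defines a covariant family. Since $x$ acts on $M_2$ as $\partial_\lambda$, and $ab=a_{(-1)}b$, we have
$$[a_\lambda b]=\sum_{m\ge0}\frac{\lambda^m}{m!}\,a_{(m)}b,\qquad \frac1{m!}(T^ma)b=a_{(-m-1)}b\quad(m\ge0).\tag{8}$$
In particular, $T$ and the $S^i$ are derivations of the product. The relations (1) express the linearity of $X$ under $T_k,S_k^i$ at $a\otimes b\otimes1$. So the pair is admissible. It determines $r$ by (8), and $r$ determines $X$ by Lemma 1(c).

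*From a pair to $X$.* Given an admissible pair, define the products $a_{(m)}b$ by (8). This family is covariant: for $m<0$ this is immediate, and for $m\ge0$ it follows by applying $\tau$ to (1). Let $r$ be the corresponding map. By Lemma 1(b), we can define an odd linear map $X:E_2\to M_2$ by requiring
$$\rho(\alpha X(e))=(-1)^\alpha\,r(\alpha e)\tag{9}$$
for all $\alpha=S_1^Ix^m$ with $m\ge0$. Each $X(e)$ is a polynomial, because $a_{(m)}b=0$ for large $m$.

In fact (9) holds for every $\alpha\in\mathcal D_2$. By (7) and its analogue for $\rho$, equation (9) persists when $\alpha$ is multiplied on the left by $\zeta^i$, $T_1$, $T$ or $S^i$. The elements $1,\zeta^i,T_1,T,S^i,S_1^i,x$ span a Lie superalgebra that generates $\mathcal D_2$, so ordered monomials in them span $\mathcal D_2$. This proves the claim.

For $\alpha,\beta\in\mathcal D_2$ we now get
$$\rho(\alpha X(\beta e))=(-1)^\alpha r(\alpha\beta e)=(-1)^\beta\rho(\alpha\beta X(e)).$$
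By Lemma 1(b), $X(\beta e)=(-1)^\beta\beta X(e)$, so $X\in P(2)$. Since $\rho X=r$, the element $X$ induces the given product and the given $[a_\lambda b]$. By (1) and Lemma 1(a), it also induces the given $[a_\Lambda b]$.

*Symmetry.* We compute the pair of $X^{(12)}$. By definition,
$$X^{(12)}(a\otimes b\otimes x^m)=(-1)^{\tilde a\tilde b+m}X_{-\Lambda-\nabla}(b\otimes a\otimes x^m).$$
Also $\tilde a\tilde b+(a+b)(N+1)\equiv ab+N+1\pmod 2$. Taking $m=0$ shows that the bracket of $X^{(12)}$ is
$$-(-1)^{ab+N}[b_{-\Lambda-\nabla}a].$$
For $m=-1$, use $\rho(u(-\Lambda-\nabla))=(-1)^N(\tau u)(-T)$ together with
$$(-1)^{b(N+1)}\tau X(b\otimes a\otimes x^{-1})=\sum_{k\ge0}\frac{\lambda^k}{k!}\,b_{(k-1)}a=ba+\int_0^\lambda[b_\gamma a]\,d\gamma.\tag{10}$$
This shows that the product of $X^{(12)}$ is
$$(-1)^{ab}\Big(ba-\int_{-T}^0[b_\lambda a]\,d\lambda\Big).$$
So $X^{(12)}$ and $X$ have the same pair exactly when (Sk) and (Qc) hold. By injectivity, this is equivalent to $X^{(12)}=X$. ∎

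## 5. The Maurer–Cartan equation

Let $X\in P(2)$ be odd with $X^{(12)}=X$, and put $J=X\square X$. By Lemma 2, it remains to prove
$$J=0\iff\text{(Jac), (Wick) and (Qa) hold}.$$

By (6), for $Y\in P(3)$ the value $\rho Y(v\otimes f)$ depends only on $v$ and on the image of $f$ in the commutative ring
$$A=\mathcal O_3/(\zeta^i_{kl})=\mathbb K[x^{\pm1},y^{\pm1},w^{-1}],\qquad w=x+y.$$
Put
$$\mathcal N=\{f\in A:\ \rho J(v\otimes f)=0\text{ for all }v\in U^{\otimes3}\}.$$
By Lemma 1(c), $J=0$ if and only if $\mathcal N=A$.

**Lemma 3.**

- (Jac) *holds if and only if $\mathbb K[x,y]\subset\mathcal N$.*
- (Wick) *holds if and only if $w^my^{-1}\in\mathcal N$ for all $m\ge0$.*
- (Qa) *holds if and only if $x^{-1}y^{-1}\in\mathcal N$.*

*Proof.* Put $[a_\Lambda b]^{(m)}=(-1)^{a(N+1)}X(a\otimes b\otimes x^m)$. Then $[a_\Lambda b]^{(0)}=[a_\Lambda b]$ and $\rho[a_\Lambda b]^{(m)}=a_{(m)}b$. Let $v=a\otimes b\otimes c$ and $\kappa=(-1)^{\tilde a+(a+b)(N+1)}$.

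Since $y$ does not involve $Z_1$ and $w$ does not involve $Z_2$, the derivatives in the compositions contribute nothing to the following values:
$$\begin{aligned}
(X\circ_2X)(v\otimes w^my^n)&=\kappa\,\big[a_{\Lambda_1}[b_{\Lambda_2}c]^{(n)}\big]^{(m)},\\
(X\circ_2X)^{(12)}(v\otimes w^my^n)&=-\kappa(-1)^{(a+N)(b+N)}\big[b_{\Lambda_2}[a_{\Lambda_1}c]^{(m)}\big]^{(n)},\\
(X\circ_1X)(v\otimes x^my^n)&=-\kappa(-1)^{(a+N)N}\big[[a_{\Lambda_1}b]^{(m)}{}_{\Lambda_1+\Lambda_2}\,c\big]^{(n)}.
\end{aligned}\tag{11}$$

To check the signs, let $\varphi u$ be a term of the inner bracket. In the first line, $X$ passes $a$, and then $\varphi$ passes $a$ and $X$. Together with the signs in the two brackets, this gives $\kappa(-1)^{(a+N)\varphi}$. The second line is the first one relabelled. In the third line, $u$ has parity $a+b+N+\varphi$, and the sign is
$$(-1)^{a(N+1)+\varphi+u(N+1)}=(-1)^{b(N+1)+N\varphi}=-\kappa(-1)^{(a+N)N+N\varphi}.$$

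Now apply $\rho$ to (11). At $\lambda_1=\lambda_2=0$ the $\theta$'s generate an exterior algebra, for either type. So only the top terms of both brackets reach degree $2N$. We have
$$\theta_2^{[N]}\theta_1^{[N]}=(-1)^N\theta_1^{[N]}\theta_2^{[N]},\qquad \theta_1^{[N]}(\theta_1+\theta_2)^{[N]}=\theta_1^{[N]}\theta_2^{[N]}.$$
Hence the three lines of (11) become $\kappa(-1)^{aN}$ times
$$a_{(m)}(b_{(n)}c),\qquad -(-1)^{ab}\,b_{(n)}(a_{(m)}c),\qquad -(a_{(m)}b)_{(n)}c.$$

For large $k$ we have $X(a\otimes b\otimes x^k)=0$, so by (3) the map $X\circ_1X$ kills $v\otimes x^k\mathcal O'$. In this summand we may therefore expand $w^m=(y+x)^m$ in powers of $x$. Likewise, we may expand $x^l=(w-y)^l$ in powers of $y$ in $X\circ_2X$, and in powers of $w$ in $(X\circ_2X)^{(12)}$. Thus
$$\rho J(v\otimes x^lw^my^n)=\kappa(-1)^{aN}B_{l,m,n},$$
where $B_{l,m,n}$ is the ordinary Borcherds expression
$$\begin{aligned}
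B_{l,m,n}={}&\sum_{j\ge0}(-1)^j\binom lj\Big(a_{(m+l-j)}(b_{(n+j)}c)-(-1)^{l+ab}\,b_{(n+l-j)}(a_{(m+j)}c)\Big)\\
&-\sum_{j\ge0}\binom mj(a_{(l+j)}b)_{(m+n-j)}c .
\end{aligned}$$
We can now read off the three axioms.

*Jacobi identity.* By (11) with $m=n=0$, (Jac) says that $J$ kills $U^{\otimes3}\otimes1$. Equivalently, $J$ kills the submodule $U^{\otimes3}\otimes R_3$ that this subspace generates. By Lemma 1(c), this means $\mathbb K[x,y]\subset\mathcal N$.

*Wick formula.* Let $\Delta(a,b,c)$ be the left side of (Wick) minus the right side. By (8) and the second equality in (10),
$$\sum_{m\ge0}\frac{\lambda^m}{m!}B_{0,m,-1}=[a_\lambda bc]-(-1)^{ab}b[a_\lambda c]-[a_\lambda b]c-\int_0^\lambda[[a_\lambda b]_\gamma c]\,d\gamma=\tau\Delta(a,b,c).$$
By (1), $\Delta(S^ia,b,c)=-(-1)^N\theta^i\Delta(a,b,c)$. So Lemma 1(a) shows that $\tau\Delta$ vanishes identically if and only if $\Delta$ does.

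*Quasi-associativity.* Since $(-1)^j\binom{-1}j=1$, we have
$$B_{-1,0,-1}=a(bc)-(ab)c+\sum_{j\ge0}\Big(a_{(-j-2)}(b_{(j)}c)+(-1)^{ab}\,b_{(-j-2)}(a_{(j)}c)\Big).$$
By (8), this is the right side of (Qa) minus the left side. ∎

### End of the proof: counting poles

If $J=0$, the three axioms hold by Lemma 3. Conversely, assume that they hold. For $G\subset\{x,y,w\}$, let $A_G=\mathbb K[x,y][G^{-1}]$. We use two observations.

**(i)** *The space $\mathcal N$ is stable under all derivations with constant coefficients.* Indeed, (6) gives $\rho J(v\otimes\partial_{z_k}f)=\rho J(T_kv\otimes f)$ for $k=1,2$.

**(ii)** *Whether $A_G\subset\mathcal N$ depends only on $|G|$.* By Lemma 1(c), the inclusion says that $J$ kills the $\mathcal D_3$-submodule $U^{\otimes3}\otimes R_3[G^{-1}]$. The group $\mathfrak S_3$ fixes $J$ and permutes transitively the submodules with a given $|G|$.

We show that $A_G\subset\mathcal N$ for $|G|=0,1,2,3$ in turn, using Lemma 3.

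- **No pole.** This is (Jac).
- **One pole.** The space $A_{\{y\}}=\mathbb K[w,y^{\pm1}]$ is spanned by polynomials and the iterated derivatives of the functions $w^my^{-1}$, $m\ge0$. These lie in $\mathcal N$ by (Jac), (Wick) and (i).
- **Two poles.** The space $A_{\{x,y\}}=\mathbb K[x^{\pm1},y^{\pm1}]$ is spanned by $A_{\{x\}}$, $A_{\{y\}}$ and the iterated derivatives of $x^{-1}y^{-1}$. These lie in $\mathcal N$ by the previous case, (Qa) and (i).
- **Three poles.** Write $f\in A$ as $p/(xyw)^k$ with $p$ a polynomial, and multiply it by $1=(x+y)^{2k}/w^{2k}$. Each monomial of $(x+y)^{2k}$ is divisible by $x^k$ or by $y^k$. So $f\in A_{\{y,w\}}+A_{\{x,w\}}\subset\mathcal N$.

Hence $\mathcal N=A$ and $J=0$. The theorem is proved. ∎

## Appendix. Consistency of the definitions

This appendix concerns only the construction of the operad. It does not involve the vertex algebra axioms.

### A.1. The module $M_n$

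Use ordered monomials to identify $\mathbb K[\Lambda_1,\dots,\Lambda_n]$, as a vector space, with the free supercommutative algebra on the same generators. Let $\eta_k^i$ be multiplication by $\theta_k^i$ in the latter. Put $z_k=-\partial_{\lambda_k}$ and $\zeta_k^i=\partial_{\theta_k^i}$.

In the original algebra, left multiplication by $\theta_k^i$ is $\eta_k^i-\epsilon\zeta_k^i\lambda_k$. The map $\varphi\mapsto(-1)^\varphi\varphi\theta_k^i$ is $\eta_k^i+\epsilon\zeta_k^i\lambda_k$. For a polynomial $f$ in the $Z_k$,
$$[\lambda_k,f]=\partial_{z_k}f,\qquad[\eta_k^i\mp\epsilon\zeta_k^i\lambda_k,\,f]=(\partial_{\zeta_k^i}\mp\epsilon\zeta_k^i\partial_{z_k})f.$$
The upper sign gives the relations of $\mathcal D_n$. The operators $\sum_k\partial_{z_k}$ and $\sum_k(\partial_{\zeta_k^i}+\epsilon\zeta_k^i\partial_{z_k})$ kill $R_n$. So the lower sign shows that the action of $R_n$ descends to the tensor product over $\mathcal H$.

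### A.2. The composition

For a $\mathcal D_2$-module $F$, the space $F'=F\otimes_{R_2}(U\otimes\mathcal O')$ is a $\mathcal D_3$-module by the Leibniz rule. We have $E_2'=E_3$, so $X$ induces a $\mathcal D_3$-linear map $X\otimes1:E_3\to M_2'$.

The $Z_{12}$ kill $U\subset M_2$ and act locally nilpotently on $M_2$. Also $z_{13}=z_{12}+z_{23}-\epsilon\sum_i\zeta_{12}^i\zeta_{23}^i$. Taylor expansion in $Z_{12}$ therefore identifies $M_2'$ with $M_2\otimes U\otimes\mathbb K[z_{23}^{\pm1},\zeta_{23}^i]$. Since $T_1$ and the $S_1^i$ kill $Z_{23}$, we obtain
$$M_2'=\mathbb K[\Lambda_1]\otimes Q=\mathbb K[\Lambda_1,\Lambda_2]\otimes_{\mathcal H}Q,\qquad Q=U\otimes_{R_2}(U\otimes\mathcal O').$$

Setting $Z_1=Z_2$ identifies $Q$ with $E_2$. By the chain rule, $X_{\Lambda_1+\Lambda_2}:Q\to M_3$ is linear over $R_3$, over the third copy of $\mathcal H$, and over the diagonal of the first two copies. It therefore has a unique $\mathbb K[\Lambda_1,\Lambda_2]$-linear extension $\widehat X:M_2'\to M_3$. This extension is $\mathcal D_3$-linear, because $\mathcal D_3=\mathcal H^{\otimes3}R_3$.

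Thus $\widehat X(X\otimes1)\in P(3)$. By the Leibniz rule, the action of $\lambda_1$ or $\theta_1^i$ on the factor $M_2$ is its total action minus $\partial_{z_1}$ or $D_1^i$ applied to $h$. So $\widehat X(X\otimes1)$ is given by (3). In particular, (3) is well defined.

Suppose that $X^{(12)}=X$. Then $X\otimes1$ commutes with $(12)$, and so does $\widehat X$, by uniqueness. Hence $(12)$ fixes $X\circ_1X$. By the symmetry of the outer $X$, the other two summands of (4) are the relabellings of $X\circ_1X$ whose inner pairs are $\{2,3\}$ and $\{1,3\}$. So (4) is the sum over the cosets of $\mathfrak S_2$ in $\mathfrak S_3$, which is the definition of $\square$ in [NY]. It is therefore $\mathfrak S_3$-invariant.

### A.3. Comparison with the printed definitions

[NY] uses right modules. The dictionary, with $|e|$ the parity in $E_n$ or $M_n$, is
$$e\cdot\partial_{z_k}=T_ke,\qquad e\cdot D_k^i=(-1)^{|e|}S_k^ie,\qquad e\cdot f=(-1)^{|e||f|}fe.$$
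Under it, our definitions are theirs, apart from three corrections to the arXiv text.

1. The action of $R_n$ on $M_n$ is forced by the relations of $\mathcal D_n$ and the fact that the $Z_{kl}$ kill $1\otimes U$. For type $W$, the printed action of $\zeta_{kl}^i$ has $\partial_\zeta$ in place of $\partial_\theta$, and a sign incompatible with $[S_k^i,\zeta_{kl}^i]=-1$. For type $K$, the printed action of $z_{kl}$ omits $\sum_i\partial_{\theta_k^i}\partial_{\theta_l^i}$. We use the forced action in both types.

2. For type $K$, the sign of $\epsilon$ in (2) is printed the other way. Then $(D_k^i)^2=\partial_{z_k}$, whereas the printed action gives $(v\otimes1)\cdot D_k^i\cdot D_k^i=-(v\otimes1)\cdot\partial_{z_k}$. So $E_n$ would not be a module. Our sign repairs this and leaves (5) unchanged.

3. In [NY, Definition 3.2.1], the last sign in (1) lacks the term $N$. We use the sign of [NY2, §1.2], which is the same for both types.
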